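\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Approach to Canonical Equilibrium from Smooth Initial Data for a
One-Dimensional Non-Linear Schr\"odinger Equation with Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation on a circle, focusing or defocusing, in
contact with a heat bath that exchanges energy, but no mass, with the field. The bath
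acts by multiplying the field by smooth random phase factors, so that smooth fields stay
smooth. We prove that, for random initial data of arbitrarily high Sobolev regularity,
time averages converge in probability to averages in the canonical Gibbs measure with
the initial mass and the temperature of the bath. This holds at every temperature and
for every strength of the nonlinearity. The Gibbs measure is carried by fields of
infinite energy, and the state of the system is singular with respect to it at all
times. Energy is therefore transported to arbitrarily high Fourier modes, while no mass
is lost to infinite frequency.
\end{abstract}

\section{Introduction}

The cubic nonlinear Schr\"odinger equation (NLS) for a complex field $\phi$ on the
circle $\T$ is the Hamiltonian system with energy
\begin{equation}\label{ham}
H(\phi)=\frac12\int_\T|\phi'|^2\dd x-\frac\lambda4\int_\T|\phi|^4\dd x\ .
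\end{equation}
It is called focusing if $\lambda>0$. Besides $H$, it conserves the mass
$N(\phi)=\int_\T|\phi|^2\dd x$. Suppose that a field of mass $r$ can exchange energy with
a reservoir at inverse temperature $\beta$. Statistical mechanics predicts that its
long-time behavior is described by the canonical Gibbs measure, which is formally
proportional to $\delta(N(\phi)-r)e^{-\beta H(\phi)}$.

Gibbs measures for the focusing NLS were introduced by Lebowitz, Rose and Speer
\cite{LRS}, and Bourgain \cite{B2} proved their invariance. Measures with fixed mass are
constructed in \cite{OQ,CFL}. All of them are carried by fields as rough as Brownian
paths, which have infinite energy. For a field that is initially smooth, the prediction
is thus a strong one. Energy must flow to higher and higher Fourier modes for ever, each
mode must end up with its thermal share, and the mass must not be carried away in the
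process. This is the dynamical form of the ultraviolet catastrophe of classical physics.

Earlier results on relaxation to a Gibbs measure do not address this process.
Lebowitz, Mounaix and Wang \cite{LMW} treat a truncation to finitely many modes.
Carlen, Fr\"ohlich and Lebowitz \cite{CFL} remove the truncation and prove exponential
relaxation in a grand-canonical ensemble; explicit rates are given in \cite{CFLW}. In
\cite{CFL} the initial state has a density with respect to the Gibbs measure, so
\emph{the high modes are in equilibrium from the start}. Moreover, every mode is damped
at a rate bounded away from zero. Relaxation under a mass-conserving noise is posed as a
problem in the last section of that paper.

For data of finite energy there is a well developed theory of mixing for damped and
randomly forced Schr\"odinger equations; see \cite{DO} and, for very degenerate noise,
\cite{CXZ,LLS}. There the damping removes energy from the high modes, and the stationary
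state has finite energy and is not a Gibbs state. Without damping, growth of Sobolev
norms is known for linear equations with Markovian potentials \cite{EKS} and, over
finite times, for special solutions of the two-dimensional NLS \cite{CKSTT}. These
results do not identify a limiting state.

In this paper we prove the prediction of statistical mechanics for smooth random initial
data, with no truncation and no restriction on $\lambda$ or $\beta$. The reservoir is an
impulsive one, in the sense of Bergmann and Lebowitz \cite{BL}. It conserves the mass
and the regularity of the field. We know of no earlier proof that such a bath drives a
Hamiltonian PDE from states of finite energy to its Gibbs measure. Our result concerns
time averages, and we do not obtain a rate of convergence.

\section{The model and the main result}

We take $\T=\R/2\pi\Z$, with $\dd x$ normalized to total mass one. We write
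$\phi=\sum_k\wh\phi_ke^{ikx}$ and $\jp k=(1+k^2)^{1/2}$, and $\Pi_R$ is the projection
onto the modes $|k|\le R$. An arbitrary number $r_0>0$ is fixed, and all fields that we
evolve satisfy $N(\phi)\le r_0$. The notation $A\lesssim B$ means $A\le CB$, where $C$
may depend on $r_0$ and on the parameters of the model and of the initial law.

\subsection{The Hamiltonian flow}

The equation of motion is
\begin{equation}\label{nls}
\partial_t\phi=i\phi''+i\lambda|\phi|^2\phi\ ,\qquad\lambda\in\R\ .
\end{equation}
We use the following results of Bourgain \cite{B1}; see also \cite{Ta}. Put
$\|u\|_{X^{0,b}}^2=\sum_k\|e^{ik^2t}\wh u_k(t)\|_{H^b_t}^2$. Then
\begin{equation}\label{L4}
\|u\|_{L^4(\R\times\T)}\lesssim\|u\|_{X^{0,3/8}}\ .
\end{equation}
Equation (\ref{nls}) defines a global flow $\Phi_t$ on $L^2$ and on $H^1$. On time
intervals of length four, its solutions are bounded in $X^{0,9/16}$ by a constant
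depending only on $r_0$ and $\lambda$. In particular, for every interval $I$,
\begin{equation}\label{L4t}
\int_I\|\Phi_t\phi\|_4^4\,\dd t\lesssim1+|I|\ .
\end{equation}
The same proof gives these bounds, uniformly in $\ell$, for the Galerkin equations in
which $|\phi|^2\phi$ is replaced by $\Pi_\ell(|\phi|^2\phi)$.

Let $\LL$ denote the derivative of a function of $\phi$ along (\ref{nls}), and $\LL_0$
the derivative along the linear flow. For a smooth real function $W$ on $\T$, let
$\partial_W$ be the derivative along the vector field $iW\phi$, and put
$$
B_W=\frac12\int W|\phi|^2\dd x\ ,\qquad
J_W=\int W'\,{\rm Im}(\overline\phi\phi')\,\dd x\ ,\qquad
a_W=\int(W')^2|\phi|^2\dd x\ .
$$
Direct computation gives, on $H^1$,
\begin{equation}\label{alg}
\LL B_W=J_W\ ,\qquad J_W(e^{i\theta W}\phi)=J_W+\theta a_W\ ,\qquad
H(e^{i\theta W}\phi)=H+\theta J_W+\tfrac12\theta^2a_W\ .
\end{equation}

\subsection{Canonical Gibbs measures}

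Let $\mu_\beta$ be the Gaussian measure under which the $\wh\phi_k$ are independent, with
densities proportional to $\exp(-\beta\jp k^2|\wh\phi_k|^2/2)$. Let $\nu_r$ be
$\mu_\beta$ conditioned on $N(\phi)=r$. The canonical Gibbs measure is
$$
\dd\gamma_r=Z_r^{-1}\exp\Big(\frac{\beta\lambda}4\|\phi\|_4^4\Big)\dd\nu_r\ .
$$
The constant $Z_r$ is finite for all $\lambda$ and all $r>0$; see
\cite[Section 3]{CFL}. We need these measures only for almost every $r$. Since
$\mu_\beta(H^{1/2})=0$, we have $\gamma_r(H^{1/2})=0$ for almost every $r$.

\subsection{The heat bath}

Fix a real function $V\in C^\infty(\T)$ with $\wh V_j\ne0$ for all $j\in\Z$. The
coefficients may decay arbitrarily fast; a periodized Gaussian is an example. Fix also
$\epsilon>0$ with $\epsilon r_0\|V'\|_\infty^2\le1$. Put $V_y(x)=V(x-y)$, and write
$J(\phi,y)$, $a(\phi,y)$ for $J_W$, $a_W$ with $W=V_y$. Define $s>0$ by
$$
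s(\phi,y)^2=\beta^{-1}\epsilon\,\big(2-\epsilon a(\phi,y)\big)\ ,
\qquad\text{so that}\qquad \epsilon/\beta\le s^2\le2\epsilon/\beta\ .
$$

Let $\tau_i,y_i,\xi_i$, $i\ge1$, be independent of each other and of the initial field
$\phi_0\in H^1$. The $\tau_i$ are exponential with mean one, the $y_i$ are uniform on
$\T$, and the $\xi_i$ are standard Gaussian. Put $t_n=\tau_1+\dots+\tau_n$. Between the
times $t_i$ the field $\phi(t)$ obeys (\ref{nls}). At time $t_i$ it jumps from
$\phi_i^-$ to
\begin{equation}\label{kick}
\phi_i^+=e^{i\theta_iV_{y_i}}\phi_i^-\ ,\qquad
\theta_i=-\epsilon J(\phi_i^-,y_i)+s(\phi_i^-,y_i)\,\xi_i\ .
\end{equation}
We set $\phi_0^+=\phi_0$. Thus the field receives an impulse from a potential centered
at a random point. The strength of the impulse is the sum of a friction term and a
noise term, related by the fluctuation-dissipation law. Similar rules are used as
thermostats for particles \cite{Pe}. The formal limit of weak and frequent impulses is
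the number-conserving reservoir used for Bose gases at positive temperature \cite{RBB}.

One may think of $\xi_i$ as the momentum of an incoming particle of the reservoir. Its
outgoing momentum $\eta_i$ is the value of the noise that would undo the jump:
\begin{equation}\label{eta}
-\theta_i=-\epsilon J(\phi_i^+,y_i)+s(\phi_i^+,y_i)\,\eta_i\ .
\end{equation}

\begin{lm}[Energy balance]
With $J$, $a$ and $s$ evaluated at $(\phi_i^-,y_i)$,
\begin{equation}\label{bal}
\eta_i=\beta sJ-(1-\epsilon a)\xi_i\ ,\qquad
\beta H(\phi_i^+)+\tfrac12\eta_i^2=\beta H(\phi_i^-)+\tfrac12\xi_i^2\ .
\end{equation}
Consequently,
\begin{equation}\label{apriori}
\sup_{t\le t_n}\|\phi(t)\|_{H^1}^2+\sum_{i=1}^n\big(\theta_i^2+J(\phi_i^-,y_i)^2\big)
\lesssim1+\|\phi_0\|_{H^1}^2+\sum_{i=1}^n\xi_i^2\ .
\end{equation}
\end{lm}

\begin{proof}
The jump does not change $a$ or $s$. By (\ref{alg}),
$s\eta=\epsilon J-(1-\epsilon a)\theta$, while $s\xi=\epsilon J+\theta$. Eliminating
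$\theta$ gives the first identity. The second follows from
$$
s^2(\eta^2-\xi^2)=-\epsilon(2-\epsilon a)(2\theta J+a\theta^2)
=-2\beta s^2\big(H(\phi^+)-H(\phi^-)\big)\ .
$$
The first identity implies $|J|+|\theta|\lesssim|\xi|+|\eta|$. Now sum the second over
$i$. Since $\|\phi\|_4^4\lesssim\|\phi\|_2^3\|\phi\|_{H^1}$, we have
$\frac14\|\phi\|_{H^1}^2-C\le H(\phi)\le\|\phi\|_{H^1}^2+C$, and (\ref{apriori})
follows.
\end{proof}

\subsection{Approach to equilibrium}

For an integer $m\ge3$ and $\alpha>0$, let $\Gamma_{m,\alpha}$ be the Gaussian measure
under which the $\wh\phi_k$ are independent, with densities proportional to
$\exp(-\alpha\jp k^{2m}|\wh\phi_k|^2)$. It is carried by $H^\sigma$ for every
$\sigma<m-1/2$. The law of any fixed smooth field plus a sample of $\Gamma_{m,\alpha}$
is equivalent to $\Gamma_{m,\alpha}$. The following theorem therefore covers
arbitrarily small and arbitrarily regular random perturbations of any smooth field.

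\begin{thm}[Approach to canonical equilibrium]\label{main}
Let $\lambda\in\R$ and $\beta>0$. Suppose that $N(\phi_0)\le r_0$ and that the law of
$\phi_0$ is absolutely continuous with respect to some $\Gamma_{m,\alpha}$. Then, for
every bounded continuous function $G$ on $L^2(\T)$,
\begin{equation}\label{conv}
\frac1T\int_0^TG(\phi(t))\,\dd t\ \longrightarrow\ \int G\,\dd\gamma_{N(\phi_0)}
\qquad\text{in probability, as }T\to\infty\ .
\end{equation}
Moreover, for every $R<\infty$, the fraction of times $t\le T$ at which
$\|\phi(t)\|_{H^{1/2}}\le R$ tends to zero in probability.
\end{thm}

Convergence in probability is preserved by an absolutely continuous change of measure.
We may and do assume that $\phi_0$ has the law $\Gamma_{m,\alpha}$ conditioned on
$N\le r_0$.

The entropy of the state relative to the Gibbs measure is infinite at all times, so it
cannot serve as a Lyapunov function. We show instead that the entropy \emph{produced} in
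$n$ collisions is $o(n)$, because only $o(n)$ modes have been disturbed by that time.

The paper is organized as follows. In Section 3, we bound the range of disturbed modes.
In Section 4, we bound the entropy production and deduce that the field comes to
equilibrium with the bath. In Section 5, we show that no mass escapes to infinite
frequency. In Section 6, we identify the limiting states and prove Theorem \ref{main}.
Section 7 lists some open problems.

\section{Estimates on the high Fourier modes}

The estimates of this section use modified energies. This method has been used to bound
the growth of Sobolev norms \cite{So,CKO} and to study the transport of Gaussian
measures \cite{Tz,PTV}. The friction in (\ref{kick}) depends on the field and contains a
derivative, and it requires an additional positivity argument.

\subsection{A finite-dimensional approximation}

Let $\chi$ be an even Lipschitz function with $0\le\chi\le1$, equal to one on
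$[-1/2,1/2]$ and supported in $[-1,1]$. Let $\chi_\ell$ be the Fourier multiplier
$\chi(k/\ell)$, and put $V_y^\ell=\chi_\ell V_y\chi_\ell$. This is a self-adjoint
operator on the range of $\Pi_\ell$. For a weight $w$ on $\Z$, put
$$
E_w(\phi)=\sum_kw(k)|\wh\phi_k|^2\ ,\qquad
D_w(\phi,y)=\frac{\dd}{\dd\theta}E_w\big(e^{i\theta V_y^\ell}\phi\big)\Big|_{\theta=0}\ ,
$$
and let $J^\ell$ be $D_w$ for $w(k)=k^2/2$.

The process $\phi^\ell(t)$ starts at $\Pi_\ell\phi_0$ and follows the Galerkin equation
between the times $t_i$. Its jumps and the variables $\theta_i^\ell,\eta_i^\ell$ are
defined by (\ref{kick}) and (\ref{eta}), with $V_y^\ell,J^\ell$ in place of $V_y,J$. The
function $s$ and the variables $\tau_i,y_i,\xi_i$ are unchanged. Fix $n\ge1$, and put
$$
\E=n+t_n+\sup_{t\le t_n}\|\phi^\ell(t)\|_{H^1}^2+\sum_{i\le n}(\theta_i^\ell)^2\ .
$$

\begin{lm}\label{approx}
As $\ell\to\infty$, $\phi^\ell\to\phi$ in $H^1$ uniformly on $[0,t_n]$, and
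$\theta_i^\ell\to\theta_i$, $\eta_i^\ell\to\eta_i$. The convergence holds almost surely
and in $L^q(\PP)$ for all $q<\infty$. In particular,
$\limsup_\ell\|\E\|_{L^q(\PP)}\le C_qn$.
\end{lm}

\begin{proof}
The operators $V_y^\ell$ are uniformly bounded on $H^1$ and converge strongly to $V_y$.
Since $H^1$ is an algebra and the energy is conserved, Gronwall's inequality shows that
the Galerkin flows converge in $H^1$. Almost sure convergence follows by induction on
$i$.

The commutator of $V_y^\ell$ with $\partial_x$ is uniformly bounded on $L^2$. Hence
$|J^\ell|\lesssim\|\phi\|_{H^1}$, and a jump increases the $H^1$ norm by at most
$C|\theta|$. Using the conservation of $H$ between jumps, we find that all the
quantities in question are bounded by
$C^n(1+\|\phi_0\|_{H^1}+\sum_{i\le n}|\xi_i|)$, uniformly in $\ell$. Dominated
convergence and (\ref{apriori}) complete the proof.
\end{proof}

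\subsection{Growth of weighted norms}

Put $M=30(2m+1)$. For $d\in\{m-1,m\}$, $K\ge1$ and $k\in\R$, define
$$
w_d(k)=\Psi(1+k^2)\ ,\qquad\Psi(z)=z^d\Big(\frac z{z+K^2}\Big)^M\ .
$$
We write $w=w_d$ and $f=w/\jp k^2$. Constants in this subsection do not depend on $K$,
$n$ or $\ell$. We have $|\Psi^{(j)}(z)|\lesssim\Psi(z)/z^j$ for $j=1,2$, and hence
\begin{equation}\label{sym}
|w'|\lesssim w/\jp k\ ,\quad|w''|\lesssim f\ ,\quad|f'|\lesssim f/\jp k\ ,\quad
f(k+j)\lesssim\jp j^Cf(k)\ .
\end{equation}
Since $d\ge2$, the function $f/\jp k^2$ is non-decreasing in $|k|$. Put
$$
\|\phi\|_f=E_f(\phi)^{1/2}\ ,\qquad Z_w=\sup_{t\le t_n}E_w(\phi^\ell(t))\ ,\qquad
\kappa=29/15\ ,
$$
and define $Z_f$ in the same way. What matters about $\kappa$ is that it is less than
two.

\begin{lm}\label{quartic}
Let $A(\phi)=A(\phi,\phi,\phi,\phi)$, where $A$ is a real multilinear form such that
\begin{equation}\label{adm}
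|A(\psi_1,\dots,\psi_4)|\lesssim\sum_{\sigma\in S_4}\|\psi_{\sigma1}\|_f\,
\|\psi_{\sigma2}\|_f\,\|\psi_{\sigma3}\|_{H^{3/5}}\,\|\psi_{\sigma4}\|_{H^{3/5}}\ .
\end{equation}
Then $\big|\int_0^t\LL_0A(\phi^\ell(t'))\,\dd t'\big|\lesssim\E^\kappa Z_f$ for all
$t\le t_n$.
\end{lm}

\begin{proof}
We first recall why $\||\phi|^2\phi\|_f\lesssim\|\phi\|_\infty^2\|\phi\|_f$. Let $S$ be
a smooth cutoff to frequencies below $2^{j-3}$. Then $|S\phi|^2S\phi$ has no frequencies
of size $2^j$. The part of $|\phi|^2\phi$ at these frequencies therefore has $L^2$ norm
at most $C\|\phi\|_\infty^2\|\phi-S\phi\|_2$. Square, multiply by $f(2^j)$ and sum, using
$\sum_{2^j\le C\jp k}f(2^j)\lesssim f(k)$. The same estimate holds for the $H^{3/5}$
norm.

Between jumps, $\dd A/\dd t-\LL_0A$ is a sum of four terms in which one argument of $A$
is replaced by $i\lambda\Pi_\ell(|\phi|^2\phi)$. Also
$\|\phi\|^2_{H^{3/5}}\lesssim\E^{3/5}$ by interpolation. Integrating over each of the at
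most $n$ intervals between jumps, we bound the integral in the lemma by
$$
C\Big(n+\int_0^{t_n}\|\phi^\ell\|_\infty^2\,\dd t\Big)\E^{3/5}Z_f\ .
$$
Since $\|\phi\|_\infty^2\lesssim\|\phi\|_4^{4/3}\|\phi\|_{H^1}^{2/3}$, the bound
(\ref{L4t}) shows that the bracket is at most $C\E^{4/3}$.
\end{proof}

\begin{lm}\label{path}
There is a square-integrable martingale $\mathcal M$, stopped at $t_n$, with
$\mathcal M(0)=0$ and quadratic variation $[\mathcal M]\lesssim\E Z_wZ_f$, such that
\begin{equation}\label{pathw}
E_w(\phi^\ell(t))\le E_w(\phi^\ell(0))+\mathcal M(t)
+C\E^\kappa\big(Z_f+f(\E^{1/2})\big)\ ,\qquad t\le t_n\ .
\end{equation}
\end{lm}

\begin{proof}
We drop the superscript $\ell$ on $\phi$ and $\theta$.

\emph{The Hamiltonian part.} Between jumps,
$$
\frac{\dd E_w}{\dd t}=\frac\lambda2\sum_{k_1-k_2+k_3-k_4=0}
\big(w(k_1)-w(k_2)+w(k_3)-w(k_4)\big)\,{\rm Im}\,P\ ,\qquad
P=\wh\phi_{k_1}\overline{\wh\phi_{k_2}}\wh\phi_{k_3}\overline{\wh\phi_{k_4}}\ .
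$$
With $p=k_1-k_2$ and $q=k_3-k_2$, the bracket equals
$-pq\int_0^1\!\int_0^1w''(k_2+up+vq)\,\dd u\,\dd v$, and
$\LL_0{\rm Re}\,P=-2pq\,{\rm Im}\,P$. Hence $\dd E_w/\dd t=\LL_0A_1$, where $A_1$ is a
quartic form with coefficients bounded by $Cf(\max_j|k_j|)$. The two largest of the
$|k_j|$ are comparable, and $\sum_k|\wh\psi_k|\lesssim\|\psi\|_{H^{3/5}}$. By Young's
inequality, $A_1$ satisfies (\ref{adm}).

\emph{The jumps.} By (\ref{sym}), the rapid decay of $\wh V$ and Schur's test,
\begin{equation}\label{first}
|D_w|\lesssim E_{w/\jp k}\le(E_wE_f)^{1/2}\ ,\qquad
|D_f|\lesssim E_{f/\jp k}\lesssim R^{-1}\big(E_f+f(R)\big)\quad(R\ge1)\ .
\end{equation}
The second bound and Gronwall's inequality give
$E_f(e^{i\theta V_y^\ell}\phi)\lesssim E_f(\phi)+f(R)$ for $|\theta|\le R$.

The second derivative of $E_w$ in $\theta$ is, up to sign, the quadratic form of
$[V_y^\ell,[V_y^\ell,w]]$. Apart from a factor of modulus at most one, which vanishes
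unless $|k|,|l|\le\ell$, the $(k,l)$ entry of this matrix is
$$
\sum_j\wh V_{k-j}\wh V_{j-l}\,\chi(j/\ell)^2\big(w(k)-2w(j)+w(l)\big)\ .
$$
Average the terms with indices $j$ and $j^*=k+l-j$. The coefficient of
$\wh V_{k-j}\wh V_{j-l}$ becomes
\begin{multline*}
\chi(j/\ell)^2\big(w(k)+w(l)-w(j)-w(j^*)\big)\\
+\tfrac12\big(\chi(j^*/\ell)^2-\chi(j/\ell)^2\big)\big(w(k)-2w(j^*)+w(l)\big)\ .
\end{multline*}
The first term is a second difference of $w$. The second is a first difference times a
factor of order $|j-j^*|/\ell$, and $1/\ell\lesssim1/\jp k$. Both are bounded by
$C\jp{k-j}^C\jp{j-l}^Cf(k)$. So the second derivative is bounded by $CE_f$. Taylor's
formula, with $R=\E^{1/2}$, now gives
$$
E_w(\phi_i^+)-E_w(\phi_i^-)\le\theta_iD_w(\phi_i^-,y_i)
+C\theta_i^2\big(Z_f+f(\E^{1/2})\big)\ .
$$
The process
$$
\mathcal M(t)=\sum_{t_i\le t}\theta_iD_w(\phi_i^-,y_i)
+\epsilon\int_0^t\!\int_\T J^\ell(\phi(t'),y)D_w(\phi(t'),y)\,\dd y\,\dd t'\ ,
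$$
stopped at $t_n$, is a martingale. It is square integrable because $J^\ell$ and $D_w$
are bounded for fixed $\ell$. Its quadratic variation obeys the stated bound by
(\ref{first}).

\emph{The friction.} It remains to bound $\int J^\ell D_w\,\dd y$ from below. Put
$$
\Omega_{j,k}=(k+j)^2-k^2\ ,\qquad
z_{j,k}=\chi\big(\tfrac{k+j}\ell\big)\chi\big(\tfrac k\ell\big)\,
\overline{\wh\phi_{k+j}}\,\wh\phi_k\ .
$$
We have $w(k+j)-w(k)=F_{j,k}\Omega_{j,k}$, where
$F_{j,k}=\int_0^1\Psi'(1+k^2+u\Omega_{j,k})\,\dd u\ge0$. By Parseval's identity in $y$,
$$
\int J^\ell D_w\,\dd y=\frac12\sum_{j\ne0}|\wh V_j|^2\sum_{k,l}
\frac{F_{j,k}+F_{j,l}}2\,\Omega_{j,k}\Omega_{j,l}\,
{\rm Re}\,(z_{j,k}\overline{z_{j,l}})\ .
$$
If the arithmetic mean of $F_{j,k}$ and $F_{j,l}$ is replaced by their geometric mean,
the inner sum becomes $|\sum_kF_{j,k}^{1/2}\Omega_{j,k}z_{j,k}|^2\ge0$. The difference
of the two means vanishes for $k=l$, and
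$\LL_0\,{\rm Im}(z_{j,k}\overline{z_{j,l}})=2j(k-l)\,{\rm Re}(z_{j,k}\overline{z_{j,l}})$.
Therefore $\int J^\ell D_w\,\dd y\ge\LL_0A_2$, where
$$
A_2=\sum_{j\ne0}|\wh V_j|^2\sum_{k\ne l}
\frac{\Omega_{j,k}\Omega_{j,l}\big(F_{j,k}^{1/2}-F_{j,l}^{1/2}\big)^2}{8j(k-l)}\,
{\rm Im}\,(z_{j,k}\overline{z_{j,l}})\ .
$$
For $|l|\le|k|$, the bound on $\Psi''$ gives
$$
\big(F_{j,k}^{1/2}-F_{j,l}^{1/2}\big)^2\le|F_{j,k}-F_{j,l}|
\lesssim\jp j^C|k-l|\,f(k)/\jp k\ .
$$
The fraction in $A_2$ is then bounded by $C\jp j^Cf(k)\jp l$. By the Schwarz inequality
in $k$ and in $l$, $A_2$ satisfies (\ref{adm}). Applying Lemma \ref{quartic} to $A_1$
and $A_2$, we obtain (\ref{pathw}).
\end{proof}

\begin{thm}\label{growth}
Let $K=n^{59/60}$. Then
$$
\limsup_{\ell\to\infty}\ \EE\big[E_{w_m}(\phi_n^{\ell,+})-E_{w_m}(\Pi_\ell\phi_0)\big]
\lesssim K\ .
$$
\end{thm}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\PP)$. For $R\ge1$ we have
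$w_d(R)\lesssim R^{2d+2M}K^{-2M}$, and $n^\kappa/K^2=n^{-1/30}$. By Lemma \ref{approx}
and the choice of $M$,
\begin{equation}\label{negl}
\limsup_\ell\|w_d(\E^{\kappa/2})\|\lesssim n^{\kappa d-M/30}\le1/n\ .
\end{equation}

First take $d=m-1$. Doob's inequality gives
$\|\sup|\mathcal M|\|\lesssim\|Z_w\|^{1/2}\|\E Z_f\|^{1/2}$. Since $Z_w$ is bounded for
fixed $\ell$, (\ref{pathw}) implies
$$
\|Z_w\|\lesssim\|E_w(\phi_0)\|+\big\|\E^\kappa\big(Z_f+f(\E^{1/2})\big)\big\|\ .
$$
For every $R\ge1$ we have $Z_f\le R^{-2}Z_w+r_0f(R)$. Choose $R=C_1\E^{\kappa/2}$, with
$C_1$ so large that the term containing $Z_w$ can be absorbed on the left. Since
$$
\|E_w(\phi_0)\|\lesssim\sum_kw(k)\jp k^{-2m}\le\sum_k(\jp k^2+K^2)^{-1}\lesssim1/K\ ,
$$
(\ref{negl}) yields $\limsup_\ell\|Z_{w_{m-1}}\|\lesssim1/K$.

Now take $d=m$, so that $f=w_{m-1}$, and take expectations in (\ref{pathw}) at $t=t_n$.
The martingale drops out. By the bound just proved and (\ref{negl}), the last term
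contributes at most $C(n^\kappa/K+1)\lesssim K$.
\end{proof}

\section{Entropy production}

Let $\pi$ be the law of $(\tau_1,y_1,\xi_1)$. Let $P_n$ be the joint law of $\phi_n^+$
and the \emph{outgoing} variables $(\tau_i,y_i,\eta_i)_{i\le n}$. Let $Q_n$ be the
product of the law of $\phi_n^+$ with $\pi^{\otimes n}$. These variables determine the
whole trajectory: (\ref{eta}) gives $\theta_i$ and $\phi_i^-$ in terms of $\phi_i^+$,
and $\phi_{i-1}^+=\Phi_{-\tau_i}\phi_i^-$. Under $Q_n$ the trajectory is generated by
running the dynamics backwards with fresh noise. The relative entropy $S(P_n|Q_n)$ is
thus the entropy production in the usual sense of stochastic dynamics \cite{LS,MN}.

\begin{thm}\label{entropy}
$S(P_n|Q_n)+\beta\,\EE H(\phi_n^+)\le Cn^{59/60}$.
\end{thm}

\begin{proof}
Define $P_n^\ell$ and $Q_n^\ell$ in the same way for the process $\phi^\ell$. Let
$w=w_m$ and $K=n^{59/60}$. Let $\Gamma'$ be the Gaussian measure on the range of
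$\Pi_\ell$ with density $p_1$ proportional to $e^{-\alpha E_w}$. Replacing a marginal by
another measure can only increase relative entropy, so
$$
S(P_n^\ell|Q_n^\ell)\le S(P_n^\ell|\Gamma'\otimes\pi^{\otimes n})\ .
$$

We compute the right side. The Galerkin flow preserves Lebesgue measure. For fixed $y$,
a collision is the composition of the bijections
$$
(\phi^-,\xi)\mapsto(\phi^-,\theta)\mapsto(\phi^+,\theta)\mapsto(\phi^+,\eta)\ ,
$$
whose Jacobians have moduli $s(\phi^-,y)$, $1$ and $1/s(\phi^+,y)$. If $p_0$ is the
density of $\Pi_\ell\phi_0$, the right side therefore equals
\begin{equation}\label{ent}
\EE\log\frac{p_0(\Pi_\ell\phi_0)}{p_1(\phi_n^{\ell,+})}
+\sum_{i=1}^n\EE\Big[\frac{(\eta_i^\ell)^2-\xi_i^2}2
+\log\frac{s(\phi_i^{\ell,+},y_i)}{s(\phi_i^{\ell,-},y_i)}\Big]\ .
\end{equation}
The density $p_0$ is at most a constant times that of the marginal of
$\Gamma_{m,\alpha}$, and $w(k)\le\jp k^{2m}$. So the first term is at most
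$$
C+\alpha\,\EE\big[E_w(\phi_n^{\ell,+})-E_w(\Pi_\ell\phi_0)\big]
+M\sum_{k\in\Z}\log\big(1+K^2/\jp k^2\big)\ .
$$
The last sum is $O(K)$, and Theorem \ref{growth} bounds the expectation. By Lemma
\ref{approx} and (\ref{bal}), the sum over $i$ in (\ref{ent}) converges to
$\beta\,\EE[H(\phi_0)-H(\phi_n^+)]$. Finally, $P_n^\ell\to P_n$ and $Q_n^\ell\to Q_n$
weakly, and relative entropy is jointly lower semicontinuous.
\end{proof}

The next lemma says that, on average over time, the field satisfies the integration by
parts formula of the Gibbs measure in the directions in which the bath acts. For a
function $g(\phi,y)$, we abbreviate $\partial_{V_y}g$ to $\partial g$.

\begin{lm}\label{kms}
Let $g$ be a bounded measurable function on $H^1\times\T$. Suppose that
$\theta\mapsto g(e^{i\theta V_y}\phi,y)$ is $C^1$ and that $\partial g$ is bounded on
$\{N\le r_0\}$. Then
$$
\EE\,\Big|\frac1n\sum_{i=1}^n(\partial g-\beta Jg)(\phi_i^-,y_i)\Big|
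\le C_g\,n^{-1/120}\ .
$$
\end{lm}

\begin{proof}
By (\ref{bal}), the $i$th term is $Y_i-Y_i'$, where
$$
Y_i=\partial g-g\,\eta_i/s\ ,\qquad Y_i'=g\,(1-\epsilon a)\,\xi_i/s\ ,
$$
and all functions are evaluated at $(\phi_i^-,y_i)$. The $Y_i'$ are martingale
differences with bounded variance, so they contribute $O(n^{-1/2})$.

Under $Q_n$, the variable $\eta_i$ is standard Gaussian given $\phi_n^+$, $y_i$ and the
variables with larger index, and these determine $\phi_i^+$ and $s$. By (\ref{eta}), the
derivative of $g(\phi_i^-,y_i)$ with respect to $\eta_i$ is $s\,\partial g$. Gaussian
integration by parts shows that $Y_n,\dots,Y_1$ are martingale differences under $Q_n$.
Since $|Y_i|\le C_g(1+|\eta_i|)$, we get
$\int\exp(u|\sum_iY_i|)\,\dd Q_n\le2e^{C_gnu^2}$ for all $u>0$. The entropy inequality
gives
$$
u\,\EE\Big|\sum_iY_i\Big|\le S(P_n|Q_n)+\log2+C_gnu^2\ .
$$
As $H$ is bounded below, Theorem \ref{entropy} gives $S(P_n|Q_n)\lesssim n^{59/60}$.
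Take $u=n^{-1/120}$.
\end{proof}

\section{Absence of mass loss}

The energy of the field will grow without bound, so it gives no compactness. We obtain
compactness from the dissipation instead. Let $\rho_j(t)$ be the $j$th Fourier
coefficient of $|\Phi_t\phi|^2$. For $\phi\in H^1$, put
$$
\I(\phi)=\int_0^4\!\int_\T J(\Phi_t\phi,y)^2\,\dd y\,\dd t
=\frac14\sum_j|\wh V_j|^2\int_0^4|\dot\rho_j(t)|^2\,\dd t\ .
$$
Mass in neighboring high modes produces rapid beats in $\rho_j$ and makes $\I$ large. A
single plane wave produces no beats, whatever its frequency. However, a field cannot
consist of isolated plane waves both before and after a collision.

\begin{lm}\label{compact}
Let $\delta>0$. Let $\mathcal C_\delta$ be the set of $\phi\in H^1$ with
$N(\phi)\le r_0$ such that, for some $y$ and some $\delta\le|\theta|\le1/\delta$,
$$
\I(\phi)+\I(e^{i\theta V_y}\phi)\le1/\delta\ .
$$
Then $\mathcal C_\delta$ is relatively compact in $L^2$.
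\end{lm}

\begin{proof}
\emph{Preliminaries.} We use the form of the equation that underlies the weak
continuity results of \cite{Mo,OS}. Let $I=[0,4]$ and $b=9/16$. Given a solution of
(\ref{nls}) with mass $N$, put $c_k(t)=e^{ik^2t-2i\lambda Nt}\,\wh\phi_k(t)$. Then
$\sum_k\|c_k\|_{H^b(I)}^2\lesssim1$, and
\begin{equation}\label{ck}
\dot c_k=-i\lambda|c_k|^2c_k
+i\lambda\sum_{p,q\ne0}e^{2ipqt}\,c_{k+p}\,\overline{c_{k+p+q}}\,c_{k+q}\ .
\end{equation}
This system is invariant under shifts of the index $k$. Let $\mathcal N_k^R$ be the part
of the sum with $\max(|p|,|q|)>R$. Then
\begin{equation}\label{far}
\Big(\sum_k\|\mathcal N_k^R\|_{H^{b-1}(I)}^2\Big)^{1/2}\lesssim R^{-1/16}\ .
\end{equation}
To see this, pair with a function in $X^{0,7/16}$. Since $|2pq|>R$, one of the four time
frequencies is at least $R/4$. All four functions lie in $X^{0,3/8+1/16}$, so
(\ref{far}) follows from (\ref{L4}) and H\"older's inequality.

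For $j\ne0$ we have
\begin{equation}\label{rho}
\rho_j(t)=\sum_ke^{-i\Omega_{j,k}t}r_{j,k}(t)\ ,\qquad
r_{j,k}=c_{k+j}\overline{c_k}\ ,\qquad\Omega_{j,k}=j^2+2jk\ ,
\end{equation}
and $\sum_k\|r_{j,k}\|_{H^b(I)}\lesssim1$ because $H^b(I)$ is an algebra. For
$\zeta\in C_c^\infty(0,4)$ and $\sigma\in\{b,1\}$, the Schwarz inequality gives
\begin{equation}\label{wiener}
\sum_{\omega\in\Z,\,|\omega|\ge R}\Big|\int\zeta(t)e^{i\omega t}r(t)\,\dd t\Big|
\le C_\zeta\jp R^{1/2-\sigma}\|r\|_{H^\sigma(I)}\ .
\end{equation}

Now let $\phi^n$ be a sequence in $\mathcal C_\delta$, with associated phase factors
$h_n$. Passing to a subsequence, we may assume that $h_n\to h=e^{i\theta V_y}$ smoothly,
with $\theta\ne0$. Since $V$ is periodic and not constant, $h$ has at least two non-zero
Fourier coefficients. It suffices to show that the mass of $\phi^n$ in $|k|\ge R_n$
tends to zero whenever $R_n\to\infty$. Let $c_k^n$, $r^n_{j,k}$ and $\rho_j^n$ refer to
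the solutions with either of the initial data $\phi^n$ and $h_n\phi^n$. In both cases
$\rho_j^n$ is bounded in $H^1(I)$ for each $j$.

\emph{Step 1: no single high mode carries mass.} Let $|k_n|\to\infty$. Along a
subsequence, $c^n_{k_n+k}$ converges uniformly on $I$ to a limit $c_k$, for every $k$.
By (\ref{far}), the limit solves (\ref{ck}). That is,
$\psi=\sum_kc_ke^{ikx-ik^2t}$ lies in $X^{0,b}$ and solves
$$
\partial_t\psi=i\psi''+i\lambda\big(|\psi|^2-2N(\psi)\big)\psi\ .
$$
For $j\ne0$, the $H^1(I)$ bound gives $\int\zeta e^{2ijk_nt}\rho_j^n\,\dd t\to0$. By
(\ref{rho}) and (\ref{wiener}), the same integral converges to
$\int\zeta\rho_j\,\dd t$, where $\rho_j$ is formed from $\psi$. Hence $|\psi|$ does not
depend on $x$.

The nonlinear term therefore multiplies all the $c_k$ by a common phase. Thus
$\sum_ke^{-i\Omega_{j,k}t}c_{k+j}(0)\overline{c_k(0)}=0$ on $I$. Since $|I|>\pi$, each
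term vanishes, so at most one $c_k(0)$ is non-zero.

We apply this to both sequences. The weak limits of $e^{-ik_nx}\phi^n$ and
$e^{-ik_nx}h_n\phi^n$ differ by the factor $h$, and each is a multiple of a single
exponential. So both vanish. Since $|c_k(t)|$ is constant in $t$, we conclude that
\begin{equation}\label{nolump}
\delta_n:=\sup_{|k|\ge R_n/4}\ \sup_{t\in I}|c^n_k(t)|\longrightarrow0\ .
\end{equation}

\emph{Step 2: neighboring high modes are not both occupied.} Fix $R$. For
$|k|\ge R_n/3$ and large $n$, the terms in (\ref{ck}) that are not in $\mathcal N_k^R$
are bounded by $C_R\delta_n^2\sum_{|p|\le R}|c_{k+p}^n|$. Use (\ref{far}), and let
$n\to\infty$ and then $R\to\infty$. This gives
$$
\sum_{|k|\ge R_n/3}\|c_k^n-c_k^n(0)\|_{H^b(I)}^2\to0\ ,\qquad\text{hence}\qquad
\sum_{|l|\ge R_n/2}\|r_{j,l}^n-r_{j,l}^n(0)\|_{H^b(I)}\to0\ .
$$
Let $\zeta$ be the convolution of $\pi^{-1}1_{[0,\pi]}$ with a smooth probability
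density supported in $(0,4-\pi)$. Then $\int\zeta e^{2ipt}\dd t=\delta_{p,0}$ for
$p\in\Z$. For fixed $j\ne0$, consider
$$
e_k^n=\int\zeta e^{i\Omega_{j,k}t}\rho_j^n\,\dd t
=\sum_l\int\zeta e^{2ij(k-l)t}\,r_{j,l}^n(t)\,\dd t\ .
$$
By (\ref{wiener}) with $\sigma=1$, $\sum_{|k|\ge R_n}|e_k^n|\to0$. On the right, the
terms with $|l|<R_n/2$ contribute $O(R_n^{-1/16})$ to this sum, by (\ref{wiener}) with
$\sigma=b$. In the other terms we may replace $r_{j,l}^n(t)$ by $r_{j,l}^n(0)$, at a
total cost $o(1)$, and then only $l=k$ remains. Therefore
\begin{equation}\label{isolated}
\sum_{|k|\ge R_n}|c^n_{k+j}(0)|\,|c^n_k(0)|\longrightarrow0\qquad(j\ne0)\ .
\end{equation}

\emph{Step 3: conclusion.} Put $x_k=\wh{\phi^n}_k1_{|k|\ge R_n}$ and $x'=\wh h*x$. By
(\ref{nolump}), the mass of $\phi^n$ within any fixed distance of $\pm R_n$ tends to
zero. So $x'$ differs by $o(1)$ in $\ell^2$ from the sequence
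$\wh{(h_n\phi^n)}_k1_{|k|\ge R_n}$. By (\ref{isolated}),
$$
\sum_k|x_{k+j}||x_k|\to0\qquad\text{and}\qquad\sum_k|x'_{k+j}||x'_k|\to0\qquad(j\ne0)\ .
$$
Put $x''=|\wh h|*|x|\ge|x'|$. The first limit and dominated convergence give
$$
\sum_k\big(x''_k-|x'_k|\big)^2\le\sum_k\big((x''_k)^2-|x'_k|^2\big)
\le2\sum_{l\ne l'}|\wh h_l||\wh h_{l'}|\sum_k|x_{k-l}||x_{k-l'}|\longrightarrow0\ .
$$
The second limit then gives $\sum_kx''_{k+j}x''_k\to0$. This sum is at least
$|\wh h_{l+j}||\wh h_l|\sum_k|x_k|^2$ for every $l$. We choose $l$ and $j\ne0$ such that
both coefficients are non-zero, and conclude that $\sum_k|x_k|^2\to0$.
\end{proof}

\begin{thm}\label{tight}
The measures $\frac1n\sum_{i=1}^n{\rm Law}(\phi_i^-)$ are tight on $L^2$. The integrals
of $\|\phi\|_4^4$ and of $\int J(\phi,y)^2\dd y$ with respect to them are bounded
uniformly in $n$.
\end{thm}

\begin{proof}
Given the past up to time $t_i$, the conditional expectation of a non-negative function
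$G(\phi_{i+1}^-)$ is $\int_0^\infty e^{-t}G(\Phi_t\phi_i^+)\,\dd t$. The bound on
$\|\phi\|_4^4$ follows from (\ref{L4t}), and the bound on $J$ from (\ref{apriori}). The
same formula gives
$$
\EE\big[\I(\phi_i^+)+\I(\phi_{i+1}^-)\big]\le2e^4\,\EE J(\phi_{i+1}^-,y_{i+1})^2\ .
$$
Hence $\sum_{i\le n}\EE[\I(\phi_i^-)+\I(\phi_i^+)+\theta_i^2]\lesssim n$. Also
$\PP(|\theta_i|<\delta)\lesssim\delta$, since $s$ is bounded below. So the measures in
question give mass at least $1-C\delta$ to the compact closure of $\mathcal C_\delta$.
\end{proof}

\section{Identification of the limiting states}

Fix $\delta>0$ and events $A_n$ with $\PP(A_n)\ge\delta$, for $n$ in an infinite set.
Define probability measures $\varpi_n$ by
$$
\varpi_n(G)=\EE\Big[\frac1n\sum_{i=1}^nG(\phi_i^-)\ \Big|\ A_n\Big]\ .
$$
They are bounded by $1/\delta$ times the measures in Theorem \ref{tight}. Let $\varpi$
be a weak limit point on $L^2$. Then $\varpi(\|\phi\|_4^4)<\infty$. Since $N$ is
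conserved and continuous on $L^2$, its law under $\varpi_n$ and under $\varpi$ is at
most $1/\delta$ times the law of $N(\phi_0)$, which is absolutely continuous.

We show that $\varpi$ is a mixture of canonical measures. The strategy is to combine
stationarity with equilibrium in the directions of the noise, as Fritz, Funaki and
Lebowitz did for lattice systems \cite{FFL}. The identity in the next lemma is a partial
form of the classical KMS condition; see \cite{AS} for the full condition in the setting
of Hamiltonian PDEs.

By a cylinder function we mean a smooth function of finitely many $\wh\phi_k$. Let
$\mathcal F$ be the set of functions $F=F(B_{W_1},\dots,B_{W_p})$, with $F$ smooth and
the $W_j$ real trigonometric polynomials. For $F\in\mathcal F$, put
$\nabla F=\sum_jF_jW_j$, where $F_j$ is the $j$th partial derivative. As before,
$\partial_{\nabla F}$ is the derivative along $i(\nabla F)\phi$.

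\begin{lm}\label{identity}
For $F\in\mathcal F$ and every cylinder function $g$,
\begin{equation}\label{star}
\varpi\big(\beta F\,\LL g+\partial_{\nabla F}\,g\big)=0\ .
\end{equation}
\end{lm}

\begin{proof}
We repeatedly use the following fact. If $Y_i$ are martingale differences with
$\sum_{i\le n}\EE|Y_i|^{4/3}\lesssim n$, then $\frac1n\sum_{i\le n}Y_i\to0$ in
$L^1(\PP)$, by Burkholder's inequality. Its conditional expectation given $A_n$ then
tends to zero as well.

This allows us to replace $y_i$ in Lemma \ref{kms} by an average over $y$. For all
$\tilde g$ as in that lemma, we obtain
\begin{equation}\label{R1}
\varpi_n\Big(\int(\partial\tilde g-\beta J\tilde g)\,\dd y\Big)\longrightarrow0\ .
\end{equation}
Since no $\wh V_j$ vanishes, every real trigonometric polynomial $W$ has the form
$\int\zeta(y)V_y\,\dd y$ with $\zeta$ bounded. In particular,
$J_W^2\le C_W\int J^2\dd y$. Take $\tilde g=\zeta(y)Fg$. Since $\partial F=0$,
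\begin{equation}\label{R1b}
\varpi_n\big(F\,\partial_Wg-\beta J_WFg\big)\longrightarrow0\ .
\end{equation}

Next, let $G=Fg$. For $0\le e\le\epsilon$, let $\K_eG(\phi,y)$ be the expectation of
$G(e^{i\theta V_y}\phi)$ when $\theta$ is Gaussian with mean $-eJ$ and variance
$e(2-ea)/\beta$. Each of
$$
G(\phi_i^-)-G(\phi_{i-1}^+)-\LL G(\phi_i^-)\qquad\text{and}\qquad
G(\phi_i^+)-\int\K_\epsilon G(\phi_i^-,y)\,\dd y
$$
is a sequence of martingale differences. For the first, this follows by integrating by
parts against $e^{-\tau_i}$. The moment condition holds by Theorem \ref{tight}, because
$|\LL G|\le C_G(1+\|\phi\|_4^3+\sum_j|J_{W_j}|)$. Adding the two and summing over $i$
gives
\begin{equation}\label{R2}
\varpi_n\Big(\LL G+\int(\K_\epsilon G-G)\,\dd y\Big)\longrightarrow0\ .
\end{equation}
Since $\partial J=a$ and $\partial a=0$, we have $\partial\K_e=(1-ea)\K_e\partial$, and
so
$$
\frac{\dd}{\dd e}\K_eG=-J\,\K_e\partial G+\beta^{-1}(1-ea)\,\K_e\partial^2G
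=\beta^{-1}(\partial-\beta J)\,\K_e\partial G\ .
$$
Thus $\K_\epsilon G-G=(\partial-\beta J)\tilde g$, where
$\tilde g=\beta^{-1}\int_0^\epsilon\K_e\partial G\,\dd e$ satisfies the hypotheses of
Lemma \ref{kms}. By (\ref{R1}) and (\ref{R2}), $\varpi_n(\LL G)\to0$.

Now $\LL G=F\LL g+\sum_jF_jJ_{W_j}g$. Applying (\ref{R1b}) to each $F_j$, we find that
$\varpi_n(\beta F\LL g+\partial_{\nabla F}\,g)\to0$. The integrand is
$O(1+\|\phi\|_4^3)$, and it is continuous in the $L^2$ topology on each of the closed
sets $\{\|\phi\|_4\le R\}$. The uniform bound on $\varpi_n(\|\phi\|_4^4)$ allows us to
pass to the limit.
\end{proof}

The interaction is a function of $|\phi|^2$, so (\ref{star}) can be used to remove it.
Put $U=\|\phi\|_4^4$ and $\widetilde\varpi=e^{-\beta\lambda U/4}\varpi$.

\begin{lm}\label{remove}
The measure $\widetilde\varpi$ is finite. For all cylinder functions $g$ and real
trigonometric polynomials $W$,
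\begin{equation}\label{lin}
\widetilde\varpi(\LL_0g)=0\ ,\qquad
\widetilde\varpi\big(\partial_Wg+\beta B_W\LL_0g\big)=0\ .
\end{equation}
\end{lm}

\begin{proof}
Put $\rho=|\phi|^2$ and $U_R=\|\Pi_R\rho\|_2^2$. Then $U_R\in\mathcal F$,
$U_R\uparrow U$ and $\nabla U_R=4\Pi_R\rho$. Also $\LL=\LL_0+\lambda\partial_\rho$. With
$F=B_We^{-\beta\lambda U_R/4}$, (\ref{star}) reads
$$
\varpi\Big(e^{-\beta\lambda U_R/4}\big[\partial_Wg+\beta B_W\LL_0g
+\beta\lambda B_W\,\partial_{\rho-\Pi_R\rho}\,g\big]\Big)=0\ .
$$
We have $|\partial_{\rho-\Pi_R\rho}\,g|\le C_g\|\rho-\Pi_R\rho\|_2\le C_gU^{1/2}$. If
$\widetilde\varpi(1+U)<\infty$, dominated convergence gives the second identity. The
first follows in the same way from $F=e^{-\beta\lambda U_R/4}$. For $\lambda\ge0$ the
integrability condition is obvious, and the proof is complete.

Let $\lambda<0$. Let $h$ be smooth and bounded, with $h(0)=0$ and $0\le h'\le1$. Let
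$\varpi_h=Z_h^{-1}e^{-\beta\lambda h(U)/4}\varpi$ be normalized to mass one. The same
argument gives
$$
\varpi_h\big(\LL_0g+\lambda(1-h'(U))\,\partial_\rho g\big)=0\ .
$$
We use the superposition principle in $\R^\infty$ \cite[Theorem 7.1]{AT}. It says that a
solution of the continuity equation, for a vector field whose components are each
integrable, is the family of time marginals of a probability measure on integral curves.
So there is a random solution of
$$
\partial_t\psi=i\psi''+i\lambda\big(1-h'(U(\psi))\big)|\psi|^2\psi\ ,\qquad0\le t\le1\ ,
$$
with law $\varpi_h$ at each time. Almost surely it has mass at most $r_0$ and lies in
$L^4([0,1]\times\T)$. Duhamel's formula, with (\ref{L4}) and its dual, gives
$$
\|\psi\|_{L^4(I\times\T)}\lesssim1+|I|^{1/16}\|\psi\|_{L^4(I\times\T)}^3
$$
on every subinterval $I$. By continuity in $|I|$, $\int_0^1U(\psi)\,\dd t\le C_1$, with
$C_1$ independent of $h$. Thus $\varpi_h(U)\le C_1$. It follows that
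$\varpi_h(U\le2C_1)\ge1/2$, and hence that $Z_h\le2e^{\beta|\lambda|C_1/2}$. Letting $h$
increase to the identity, we obtain $\widetilde\varpi(1+U)<\infty$.
\end{proof}

\begin{thm}\label{gibbs}
The conditional law of $\varpi$ given $N=r$ is $\gamma_r$.
\end{thm}

\begin{proof}
For a bounded self-adjoint operator $A$, put $B_A=\frac12\jp{\phi,A\phi}$, and let
$\partial_A$ be the derivative along $iA\phi$. The linear flow $S_t=e^{it\partial_x^2}$
preserves the class of cylinder functions. By the first identity in (\ref{lin}), it
preserves $\widetilde\varpi$. Applying the second identity to $g\circ S_t$, we see that
it holds with $S_tWS_{-t}$ in place of $W$.

Write $e_k=e^{ikx}$. The operator $S_te^{ijx}S_{-t}$ maps $e_l$ to
$e^{-i\Omega_{j,l}t}e_{l+j}$, and for $j\ne0$ the integers $\Omega_{j,l}$ are distinct.
Take $W=2\,{\rm Re}(z\,e^{i\Omega_{j,k}t}e^{ijx})$ with $z\in\C$, and average over
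$t\in[0,2\pi]$. This gives the second identity in (\ref{lin}) for
$$
A=z\,|e_{k+j}\rangle\langle e_k|+\overline z\,|e_k\rangle\langle e_{k+j}|\ .
$$
Let $R\ge|k|,|k+j|$, and put $H_R=\frac12\|\Pi_R\phi'\|_2^2$. Then $B_A$ is a cylinder
function, and $\LL_0B_A=\partial_AH_R$. By the first identity in (\ref{lin}),
$$
\widetilde\varpi\big(\partial_Ag-\beta g\,\partial_AH_R\big)=0\ .
$$
So $e^{\beta H_R}\widetilde\varpi$ is invariant under the groups $e^{i\theta A}$. These
generate the special unitary group of the range of $\Pi_R$, which is transitive on
spheres. Put $N_R=N(\Pi_R\phi)$. It follows that under $\widetilde\varpi$, given the
modes $|k|>R$ and given $N_R=r$, the field $\Pi_R\phi$ has the law $\nu_r^R$ of
$\Pi_R\phi$ under $\mu_\beta$ conditioned on $N_R=r$.

Let $g$ be bounded and depend only on the modes $|k|\le R_0<R$. Then
$$
\nu_r^R(g)=\frac{\mu_\beta\big(g\,p_R(r-N_{R_0})\big)}
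{\mu_\beta\big(p_R(r-N_{R_0})\big)}\ ,
$$
where $p_R$ is the density of $N_R-N_{R_0}$ under $\mu_\beta$. This variable is a sum of
at least two independent exponential variables. Its characteristic function converges as
$R\to\infty$ and is dominated by a fixed integrable function. So $p_R$ converges
uniformly to the density of $N-N_{R_0}$. The denominator converges to the density of
$N$, which is continuous and positive for $r>0$. Hence $\nu_r^R(g)\to\nu_r(g)$, locally
uniformly in $r>0$.

Since $N_R\to N>0$ almost surely, we obtain, for bounded $\zeta$,
$$
\widetilde\varpi\big(g\,\zeta(N)\big)
=\lim_{R\to\infty}\widetilde\varpi\big(\nu^R_{N_R}(g)\,\zeta(N)\big)
=\widetilde\varpi\big(\nu_N(g)\,\zeta(N)\big)\ .
$$
Thus $\widetilde\varpi$ is a mixture of the $\nu_r$, and
$\varpi=e^{\beta\lambda U/4}\widetilde\varpi$ is a mixture of the $\gamma_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
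Let $G$ be real, and put $\overline G(r)=\gamma_r(G)$. The variables
$\int_{t_{i-1}}^{t_i}G(\phi(t))\,\dd t-G(\phi_i^-)$ are martingale differences with
bounded variance, and $t_n/n\to1$. It therefore suffices to show that
$$
\Delta_n=\frac1n\sum_{i=1}^nG(\phi_i^-)-\overline G(N(\phi_0))
$$
tends to zero in probability. Suppose it does not. After a change of the sign of $G$, if
necessary, there is a $\delta>0$ such that $A_n=\{\Delta_n>\delta\}$ has probability at
least $\delta$ for infinitely many $n$. For the corresponding measures,
$\varpi_n(G-\overline G(N))\ge\delta$.

The laws of $N$ under $\varpi_n$ and $\varpi$ are dominated by one finite measure, and
$\overline G$ can be approximated by continuous functions in $L^1$ of that measure. So
the inequality passes to the limit point $\varpi$. This contradicts Theorem
\ref{gibbs}, and (\ref{conv}) is proved.

For the last assertion, note that the ball of radius $R$ in $H^{1/2}$ is closed in
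$L^2$. Its indicator function is thus a decreasing limit of bounded continuous
functions. Its $\gamma_r$ measure is zero for almost every $r$, so the assertion follows
from (\ref{conv}).
\end{proof}

\section{Remaining problems}

The randomness of the initial field is needed only for the bound on the entropy
production. The proof of Theorem \ref{tight} applies to every deterministic
$\phi_0\in H^1$. We expect (\ref{conv}) to hold for every such $\phi_0\ne0$, but we have
not proved this.

We have also not proved a rate of convergence. Since $\phi(t)\in H^1$, there is no
convergence in total variation, so any rate must be measured in a weak sense. Theorem
\ref{entropy} bounds the mean energy after $n$ collisions by $Cn^{59/60}$. A diffusion
approximation in $k$ suggests that the true order is $n^{1/2}$.

Finally, we used that the nonlinearity is cubic, both in the $L^2$ theory and in the
factorization of the resonances. We used that the bath is impulsive most essentially in
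Section 5, where the field follows the Hamiltonian flow between collisions. Other
powers, and Langevin baths of the kind considered in \cite{CFL}, require further
arguments.

\end{document}
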